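\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{DP-colorings of dense hypergraphs and almost perfect coverings of a hypercube by faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a counting argument, a $k$-uniform hypergraph with fewer than $q^{k-1}$ edges is $q$-DP-colorable. For $q=2$, Bernshteyn and Kostochka, and later Potapov, built special hypergraphs that attain this bound asymptotically or exactly. We prove that the bound is asymptotically attained by \emph{every} dense hypergraph, for every fixed number of colors: if $k$ is large, then a $k$-uniform hypergraph of order $n$ with at least $(1+\eps)q^{k-1}$ and at least $\eps\binom nk$ edges is not $q$-DP-colorable. This gives the asymptotics of the minimum size of a non-$q$-DP-colorable $k$-uniform hypergraph, and its exact minimum order for almost all $k$. The underlying theorem on coverings of a hypercube also solves, for almost all $n$, two problems of Zaleski and Zeilberger on distinct DNF tautologies in $n$ variables.
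\end{abstract}

MSC 05C15, 05C65, 05C35, 05B40

\section{Introduction}

Let $Q_q^n=\Z_q^n$ be the $q$-ary hypercube, $q\ge2$. A face is obtained by fixing the values of some coordinates. The set $S$ of fixed coordinates is the support of the face, and $q^{-|S|}$ is its volume. A shift is a translation of $Q_q^n$ by a vector $(j,\dots,j)$. For $q=2$ the nontrivial shift is the antipodal map.

Let $A$ be a family of subsets of $[n]=\{1,\dots,n\}$. Its weight is $w(A)=\sum_{S\in A}q^{-|S|}$. We say that $A$ covers a set $X\subseteq Q_q^n$ if one can choose a single face with support $S$ for every $S\in A$ so that the union of the chosen faces contains $X$. The family is called \emph{covering} if it covers $Q_q^n$, and \emph{cyclically covering} if it covers a set that meets every orbit of the shifts. Comparing volumes, we see that these properties require $w(A)\ge1$ and $w(A)\ge1/q$, respectively.

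DP-colorings were introduced by Dvo\v r\'ak and Postle \cite{DP} and extended to hypergraphs by Bernshteyn and Kostochka \cite{BK}. A $k$-uniform hypergraph with a cyclically covering edge set is not $q$-DP-colorable, while any $k$-uniform hypergraph with fewer than $q^{k-1}$ edges is $q$-DP-colorable (see Section 4). Previous work on the sharpness of this counting bound deals with two colors. In \cite{BK} it is shown that $2^{k-1}+2^{\lfloor k/2\rfloor}$ edges suffice for non-2-DP-colorability and that $2^{k-1}$ edges do not suffice if $k$ is even. Potapov \cite{P} showed that $2^{k-1}$ edges suffice if $k$ is odd. In both papers the hypergraph is built together with the covering. When the hypergraph is given in advance and has $n$ vertices, a random choice of faces needs about $nq^{k-1}\ln q$ edges, which misses the counting bound by a factor of order at least $k$. We are not aware of an earlier result that removes this factor, even for complete hypergraphs.

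The main result of this paper (Theorem \ref{thDP}) is that no special structure is needed. For fixed $q$ and $\eps>0$ and large $k$, every $k$-uniform hypergraph of edge density at least $\eps$ with at least $(1+\eps)q^{k-1}$ edges is not $q$-DP-colorable. Thus the DP-colorability of a dense hypergraph is decided by its number of edges alone, outside a window of relative width $o(1)$.

We derive this from Theorem \ref{thcov}, which says that the two necessary conditions on $w(A)$ are asymptotically sufficient for all dense families. Coverings of $Q_2^n$ with distinct supports were also studied by Zaleski and Zeilberger \cite{ZZ}, under the name of distinct DNF tautologies, as an analogue of Erd\H os covering systems. They asked how large the supports can be for a given $n$, and compared the volume bound with computations for $n\le14$. Kauers, Seidl and Zeilberger \cite{KSZ} settled further small cases, in some of which the bound is not attained. We prove that it is attained for almost all $n$.

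The proof has three parts. One small covering cuts the hypercube into large faces. These are subdivided along a tree, as in arithmetic coding (see \cite{CT}). Finally, each of the resulting faces is covered by a copy of another small covering, which can be found inside any dense family. Both small coverings use cycles of a composition of maps read from the coordinates. Such cycles, and the merging of trajectories, were used by Benjamini, Schramm and Wilson \cite{BSW} to construct Boolean functions of small revealment. To find the copies we use Tur\'an densities of hypergraphs with a large stem, a subject introduced by Bollob\'as, Leader and Malvenuto \cite{BLM}. These densities need not tend to zero as the stem grows \cite{EIL}, so the covering has to be designed with care.

\section{Two small coverings}

From now on $q\ge2$ is fixed, and a hypergraph is identified with its family of edges. For an $r$-uniform hypergraph $F$, let $\ex(n,F)$ be the largest number of edges in an $r$-uniform hypergraph of order $n$ with no copy of $F$. By averaging, the ratio $\ex(n,F)/\binom nr$ does not increase with $n$. Its limit is the Tur\'an density $\pi(F)$. The blow-up $F[t]$ is obtained by replacing every vertex by $t$ copies and every edge by all its transversals. It is well known that $\pi(F[t])=\pi(F)$ (see \cite[Section 2]{K}).

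The product $F*F'$ of two hypergraphs on disjoint vertex sets has the edges $e\cup e'$, where $e\in F$ and $e'\in F'$. The dual $F^c$ has the edges $V(F)\setminus e$, where $e\in F$. Let $U_u$ be the hypergraph with $u\ge0$ vertices and one edge containing all of them. We call a uniform hypergraph $F$ \emph{unavoidable} if $\inf_u\pi(F*U_u)=0$.

\begin{proposition}\label{prclosure}
If $F$ and $F'$ are unavoidable, then so are $F[t]$, $F^c$ and $F*F'$.
\end{proposition}
Proof. The first statement holds because $F[t]*U_u$ is contained in $(F*U_u)[t]$.

Let $\delta>0$. Choose $u$ and $\ell\ge|V(F)|+u$ so that the hypergraph $F_1=F*U_u$, of uniformity $r_1$, satisfies $\ex(\ell,F_1)<\frac\delta2\binom\ell{r_1}$.

Consider a family of $(\ell-r_1)$-subsets of $[\ell]$ of density at least $\delta/2$. The complements of its members contain a copy of $F*U_u$. Hence the family itself contains a copy of $F^c*U_{u'}$ with $u'=\ell-|V(F)|-u$. So $\pi(F^c*U_{u'})\le\delta/2$, and $F^c$ is unavoidable.

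Let $N$ be the number of copies of $F_1$ in the complete $r_1$-uniform hypergraph of order $\ell$. Choose $u''$ so that $F_2=F'*U_{u''}$, of uniformity $r_2$, satisfies $\pi(F_2)<\delta/(2N)$. Let $G$ be an $(r_1+r_2)$-uniform hypergraph of large order and density at least $\delta$. Take at random disjoint vertex sets $W$ and $X$ of sizes $\ell$ and $r_2$. The link $\{Y\subseteq W: X\cup Y\in G\}$ has expected density at least $\delta$. So with probability at least $\delta/2$ its density is at least $\delta/2$, and then it contains $F_1$. Consequently, there are a set $W$ and a copy of $F_1$ in $W$ that lies in the links of at least a $\delta/(2N)$ fraction of all $r_2$-sets $X$ disjoint from $W$. These sets $X$ contain a copy of $F_2$. Thus $G$ contains $F_1*F_2=F*F'*U_{u+u''}$, and the Tur\'an density of this hypergraph is at most $\delta$. $\square$

\medskip

Start with the $1$-uniform hypergraph with $q$ vertices and $q$ edges, whose Tur\'an density is zero. Take its dual, blow it up with $t=2$, and take the dual again. We obtain an unavoidable $(q+1)$-uniform hypergraph $\Theta$. Its vertices form $q$ pairs, and an edge consists of one whole pair and one vertex from each of the other pairs.

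\begin{proposition}\label{prbottom}
For every $\zeta>0$ there exists a covering uniform hypergraph $F$ with $w(F)\le1+\zeta$ and $\pi(F)<\zeta$.
\end{proposition}
Proof. Fix an integer $s>2q^2\ln q$. The complete bipartite graph $K_{s,s}$ is covering. Indeed, if the faces are chosen at random, then the expected number of uncovered points is $q^{2s}(1-q^{-2})^{s^2}<1$.

Let $r=d(q+1)+2$, where $d$ is large. Take $r$ layers of $q$ coordinates each. The $i$th layer consists of the coordinates $(i,c)$, $c\in\Z_q$. A point $x$ defines the maps $f_i(c)=x_{(i,c)}$. For every sequence $(c_1,\dots,c_r)\in\Z_q^r$ take the face
$$x_{(i,c_i)}=c_{i+1},\quad i=1,\dots,r,\qquad\mbox{where } c_{r+1}=c_1.$$
These $q^r$ faces have distinct supports, which we call the edges of the first kind. Their weight is $1$. The faces contain every $x$ for which $f_r\circ\dots\circ f_1$ has a fixed point. In particular, they contain every $x$ that is constant on some layer.

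Divide the first $r-2$ layers into $d$ groups of $q+1$ layers. In each group mark one whole layer and one coordinate of another layer. Let $T$ be the set of all $r-2$ marked coordinates. An uncovered point lies in a face with support $T$ that is nonconstant on every marked layer. Such faces have total volume $(1-q^{1-q})^d$. For each of them take a separate copy of $K_{s,s}$ on new coordinates, and cover the face using the supports $T\cup e$, $e\in K_{s,s}$. These are the edges of the second kind. The edges of both kinds form a covering $r$-uniform hypergraph $F_0$ with
$$w(F_0)=1+s^2q^{-2}(1-q^{1-q})^d\le1+\zeta.$$

Consider one group. Let $u_1,\dots,u_q$ be the coordinates of its marked layer, and let $P_1,\dots,P_q$ be its other layers, with the remaining marked coordinate in $P_1$. Regard $(u_i,P_i)$ as the $i$th pair of $\Theta$ with its second vertex blown up. An edge of the first kind meets the group in one vertex $u_i$ and one vertex from every $P_j$. An edge of the second kind meets it in $u_1,\dots,u_q$ and one vertex of $P_1$. In both cases the intersection is an edge of a blow-up of $\Theta$. The parts of the edges of $F_0$ outside the groups form a bipartite graph. Therefore $F_0$ is contained in a blow-up of
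$$F^*=\underbrace{\Theta*\dots*\Theta}_{d}*\,U_2.$$

Since $\pi(U_2)=0$, the hypergraph $F^*$ is unavoidable by Proposition \ref{prclosure}. Choose $u$ with $\pi(F^**U_u)<\zeta$. Let $F$ be the product of $U_u$ and the disjoint union of $q^u$ copies of $F_0$. Then $F$ is covering, because each of the $q^u$ faces supported on $V(U_u)$ can be covered using its own copy. Moreover, $w(F)=w(F_0)$, and $F$ is contained in a blow-up of $F^**U_u$. Hence $\pi(F)<\zeta$. $\square$

\medskip

Let $H(x)=-x\ln x-(1-x)\ln(1-x)$ and $\varphi(x)=H(x)-x\ln q$. By Stirling's formula,
\begin{equation}\label{eqstir}
\ln\left(\binom njq^{-j}\right)=n\varphi(j/n)+O(\ln n).
\end{equation}
The function $\varphi$ is strictly concave, $\varphi(0)=0$, $\varphi(1)<0$, and $\varphi(1/q)=(1-\frac1q)\ln\frac q{q-1}>0$. So it has a unique root $p\in(0,1)$, and
$$H(p)=p\ln q,\qquad pq>1,\qquad \varphi'(p)<0.$$
For $q=2$ we have $p\approx0.7729$. We write $P_p$ for the distribution of a random subset that contains each element independently with probability $p$.

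In the second covering a support may be used many times. What matters is that its supports can be matched with $P_p$-random sets containing them.

\begin{proposition}\label{prtop}
For all $\zeta>0$ and $D>0$ there exist a finite set $I$ and a shift-invariant set of faces covering $\Z_q^I$ with the following properties. Let $\T$ be the family of supports of these faces, and let $v(T)$ be the total volume of the faces with support $T$.

(a) Every $T\in\T$ is nonempty, and $v(T)\ge Dq^{-|T|}$.

(b) There is a randomized rule that assigns to each $Y\subseteq I$ at most one $T\in\T$ with $T\subseteq Y$, such that if $Y$ has the distribution $P_p$, then every $T\in\T$ is assigned with probability at least $(1-\zeta)v(T)$.
\end{proposition}
Proof. Let $a$ be large, $N=q^a$ and $m=N^2$. The set $I$ consists of $m$ layers. Each layer consists of $N$ cells indexed by $\Z_q^a$, and each cell consists of $a+1$ coordinates. If a point has the values $(x_0,\dots,x_a)$ on cell $c$ of layer $i$, put $f_i(c)=(x_1-x_0,\dots,x_a-x_0)\in\Z_q^a$. We use two kinds of supports.

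A support of the first kind consists of one cell $c_i$ from each layer. We take all faces with this support on which $f_i(c_i)=c_{i+1}$ for all $i$, where $c_{m+1}=c_1$. There are $N^m$ such supports, and $v(T)=N^{-m}$ for each of them.

A support of the second kind consists of two cells $c_i\ne c_i'$ from each layer. We take all faces with this support on which $\{f_i(c_i),f_i(c_i')\}=\{c_{i+1},c_{i+1}'\}$ for all $i<m$. There are $\binom N2^m$ such supports, and $v(T)=(2/N^2)^{m-1}$ for each of them. So these faces have total volume $\beta=\binom N2(1-1/N)^{m-1}$, which tends to $0$ as $a\to\infty$.

If $f=f_m\circ\dots\circ f_1$ has a fixed point, then the point of $\Z_q^I$ lies in a face of the first kind. Otherwise $f$ has a cycle of length at least $2$. Two distinct elements of this cycle have distinct images under $f$, so their trajectories are distinct in every layer, and the point lies in a face of the second kind. The defining conditions are preserved when a constant is added to all coordinates of a cell. Hence the covering is shift-invariant and each support carries at least $q^m$ faces. This gives (a) for large $a$.

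Call $Y$ rich if it contains at least two cells of every layer. The $P_p$-probability that $Y$ is not rich is at most $mN(1-p^{a+1})^{N-1}$. It tends to $0$, since $mN=q^{3a}$, $Np^{a+1}=p(pq)^a$ and $pq>1$. For a rich $Y$, choose the first kind with probability $1/(1+\beta)$ and the second kind otherwise. Then choose uniformly a support of this kind contained in $Y$. Permutations of the cells within layers act transitively on the supports of each kind. Therefore $T$ is chosen with probability $P_p(Y\mbox{ is rich})\,v(T)/(1+\beta)$, and (b) follows. $\square$

\section{Coverings of a hypercube}

Let $F$ be a covering uniform hypergraph. A \emph{package} with base $X\subseteq[n]$ is a family $\{X\cup e:e\in F'\}$, where $F'$ is a copy of $F$ in $[n]\setminus X$. It covers any one face with support $X$. We call $q^{-|X|}$ the value of the package. The weight of a package is $w(F)$ times its value. The next statement distributes faces among packages.

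\begin{proposition}\label{prtree}
Suppose that every node $\nu$ of a finite rooted tree is labeled by a set $T_\nu\subseteq[n]$, and that the label of a node is contained in the labels of its children. To every leaf $\nu$ attach some packages with base $T_\nu$, all packages being pairwise disjoint families. Let $V$ be their total value, and let
$$L=\sum_\nu d_\nu q^{-|T_\nu|},$$
where $d_\nu$ is the number of children of $\nu$. Then the union of the packages covers any collection of faces of total volume at most $V-L$ whose support is the label of the root.
\end{proposition}
Proof. By induction on the height. The case of a single node is clear. Let $T$ be the label of the root, and let $V_i$ and $L_i$ be the parameters of the subtree of its $i$th child. A face with support $T$ splits into faces whose support is the label of this child. So the $i$th subtree covers any collection of at most $(V_i-L_i)q^{|T|}$ faces with support $T$. After rounding down, all subtrees together cover at least $\sum_i((V_i-L_i)q^{|T|}-1)=(V-L)q^{|T|}$ such faces. $\square$

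\medskip

Let $\U$ be the family of all subsets of $[n]$ of size at least $k$. Let $\mu$ be the probability distribution on $\U$ proportional to $q^{-|S|}$. Suppose that $B_1,\dots,B_t$ are disjoint blocks of $b$ coordinates, each identified with $[b]$. We call $S$ \emph{$(\gamma,R)$-regular} if, for all $R\le i\le t$ and all $Y\subseteq[b]$, the proportion of indices $l\le i$ with $S\cap B_l=Y$ differs from $P_p(Y)$ by at most $\gamma$.

\begin{proposition}\label{prmu}
Fix $C>0$. Let $k\to\infty$, and let $n$ satisfy $\binom nk\le Cq^k$ and $w(\U)\ge1/q$. Then the following hold.

(a) $k/n\to p$, and $w(\U)\le C/p$ for large $k$.

(b) The intersection of a $\mu$-random set with a bounded set of coordinates has a distribution that tends to $P_p$.

(c) For all $b$, $\gamma>0$ and $\zeta>0$ there is an $R$ such that, for large $k$ and any choice of blocks, the sets of $\U$ that are not $(\gamma,R)$-regular have weight at most $\zeta$.
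\end{proposition}
Proof. From $(n/k)^k\le Cq^k$ we get $k/n\ge1/q-o(1)$. By (\ref{eqstir}), $\varphi(k/n)\le o(1)$, and so $k/n\ge p-o(1)$. For $j\ge k$ the ratio of the weight of all $(j+1)$-sets to the weight of all $j$-sets is
$$\frac{n-j}{(j+1)q}\le\frac{1-p}{pq}+o(1)\le1-p.$$
Hence $1/q\le w(\U)\le\binom nkq^{-k}/p\le C/p$. Applying (\ref{eqstir}) again, we obtain (a).

The same estimate shows that $\mu(|S|>k+\sqrt k)=o(1)$. So we may condition on $|S|=j\le k+\sqrt k$. Then $p'=j/n\to p$. On any $O(\ln^2n)$ coordinates, a uniformly random $j$-set is within $o(1)$ of $P_{p'}$ in total variation. This proves (b).

By Hoeffding's inequality, for large $k$ the regularity condition fails at a given $i$ with $P_{p'}$-probability at most $2^{b+1}e^{-\gamma^2i/2}$. For $R\le i\le\ln^2n$ we sum these bounds and use the total variation estimate. The result is arbitrarily small if $R$ and $k$ are large. For $i>\ln^2n$ we use that a uniformly random $j$-set is a $P_{p'}$-random set conditioned on an event of probability at least $1/(n+1)$. These values of $i$ contribute $o(1)$. $\square$

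\begin{theorem}\label{thcov}
For all $q\ge2$, $\eps>0$ and $C>0$ there exists $k_0$ with the following property. Let $k\ge k_0$ and $\binom nk\le Cq^k$, and let $A$ be any family of subsets of $[n]$ of size at least $k$. If $w(A)\ge1+\eps$, then $A$ is covering. If $w(A)\ge(1+\eps)/q$, then $A$ is cyclically covering.
\end{theorem}
Proof. Put $g=1$ for the first statement and $g=q$ for the second, so that $w(A)\ge(1+\eps)/g$. Proposition \ref{prmu} applies, and $w(\U)\le C_1=C/p$. Fix $\zeta\in(0,1/3)$ so small that
\begin{equation}\label{eqzeta}
(1-3\zeta)\,\frac{1+\eps-q(2+C_1)\zeta}{1+\zeta}\ge1+3\zeta.
\end{equation}

\emph{Step 1: the constants.} Since $H(x)\le x\ln(e/x)$ and $pq>1$, we can fix $b$ with
$$\kappa=bp^b\ln q-H(p^b)\ge p^b(b\ln(pq)-1)>0.$$
Given a set $S$ and blocks $B_1,\dots,B_t$ of size $b$, call a block full if it is contained in $S$. Let $f_i$ be the number of full blocks among $B_1,\dots,B_i$. Let $y_i$ be the number of elements of $S$ in the non-full blocks among $B_1,\dots,B_i$. Let $M_i$ be the number of distinct sets obtained from $S$ by permuting its intersections with these non-full blocks. If $i\to\infty$ and the frequencies of the intersections tend to $P_p$, then
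$$\frac{f_i}i\to p^b,\qquad\frac{y_i}i\to bp-bp^b,\qquad\frac1i\ln\binom i{f_i}\to H(p^b),\qquad\frac{\ln M_i}i\to bH(p)-H(p^b).$$
The last limit holds because $\binom i{f_i}M_i$ is the multinomial coefficient of these frequencies. Using $H(p)=p\ln q$, we obtain
$$\frac1i\ln\left(\binom i{f_i}q^{-bf_i}\right)\to-\kappa,\qquad\frac1i\ln\left(M_iq^{-y_i}\right)\to\kappa.$$
Hence there are $\gamma>0$ and $i_0$ such that these two quantities are within $\kappa/2$ of their limits whenever $i\ge i_0$ and the frequencies are within $\gamma$ of $P_p$. Take $R$ from Proposition \ref{prmu}(c), and call $(\gamma,R)$-regular sets regular. There is a constant $K$ such that every regular set satisfies
\begin{equation}\label{eqreg}
\binom i{f_i}q^{-bf_i}\le Ke^{-\kappa i/2},\qquad M_iq^{-y_i}\ge K^{-1}e^{\kappa i/2}\qquad(0\le i\le t).
\end{equation}
Put $K_1=K\sum_{i\ge0}(i+1)e^{-\kappa i/2}$.

Take $I$, $\T$ and $v$ from Proposition \ref{prtop} with $D=2qK_1/\zeta$, and put $\eta=\zeta\min_Tv(T)/q$. Take $F$ from Proposition \ref{prbottom}, and let $r$ be its uniformity. Choose $\ell$ so large that
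\begin{equation}\label{eqell}
\ex(\ell,F)\le\zeta\binom\ell r,\qquad 2^bC_1K_1q^r\le\eta\binom\ell r.
\end{equation}
Finally, let $J$ be a constant that is large in terms of all the previous ones. Partition $[n]$ into $J$ windows $W_1,\dots,W_J$ of size $\ell$, $J$ copies $I_1,\dots,I_J$ of $I$, blocks $B_1,\dots,B_t$ of size $b$, and fewer than $b$ other coordinates. The set $Z$ of coordinates outside the blocks has bounded size, and $t\to\infty$ as $k\to\infty$.

\emph{Step 2: the packages.} The window of a set $S$ is the first $W_j$ with $|S\cap W_j|=r$, if there is one. By Proposition \ref{prmu}(b), the sets of $\U$ without a window have weight at most
$$C_1\left(1-\binom\ell rp^r(1-p)^{\ell-r}\right)^J+o(1)\le\zeta.$$
Split the regular sets of $\U$ that have a window into classes, according to the window $W$ and the set $X=S\setminus W$. A class consists of all $\binom\ell r$ sets $X\cup Y$ with $Y\subseteq W$ and $|Y|=r$. From the part of $A$ in each class remove packages with base $X$ for as long as possible. By (\ref{eqell}), at most a $\zeta$ fraction of the class is left in $A$. So we obtain disjoint packages inside $A$ of total weight at least $w(A)-(2+C_1)\zeta$. Let $V$ be their total value. By $w(F)\le1+\zeta$ and (\ref{eqzeta}),
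\begin{equation}\label{eqV}
(1-3\zeta)V\ge(1+3\zeta)/g.
\end{equation}
The window of a package is the common window of its sets.

\emph{Step 3: assigning the packages to supports.} Choose a package with probability proportional to its value, and let $Y_j$ be the intersection of its base with $I_j$. The vector $(Y_1,\dots,Y_J)$ is distributed as the vector of intersections of $I_1,\dots,I_J$ with a $\mu$-random set conditioned to belong to a package. This condition has probability at least $V/C_1\ge1/(qC_1)$. By Proposition \ref{prmu}(b), the distribution of $(Y_1,\dots,Y_J)$ is pointwise at most $2qC_1$ times the product distribution $P_p$. So its relative entropy with respect to $P_p$ is at most $\ln(2qC_1)$.

Relative entropy with respect to a product distribution is at least the sum of the relative entropies of the marginals. Hence some $Y_j$ has relative entropy at most $\ln(2qC_1)/J$. By Pinsker's inequality (see \cite{CT}) and the choice of $J$, this $Y_j$ is within $\eta$ of $P_p$ in total variation. We identify $I$ with this $I_j$.

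Apply the rule of Proposition \ref{prtop}(b), independently for every package, to the intersection of its base with $I$. Let $V_T$ be the total value of the packages assigned to $T$. Its expectation is at least
$$V((1-\zeta)v(T)-\eta)\ge(1-2\zeta)Vv(T).$$
Its variance is at most $C_1q^{r-k}=o(1)$, since each value is at most $q^{r-k}$. The family $\T$ is fixed, so by Chebyshev's inequality and (\ref{eqV}) there is an assignment with
\begin{equation}\label{eqVT}
V_T\ge(1-3\zeta)Vv(T)\ge(1+3\zeta)v(T)/g\qquad\mbox{for all }T\in\T.
\end{equation}

\emph{Step 4: the tree.} Fix $T\in\T$. We ask the following questions, in this order, about a package assigned to $T$:

(i) for $i=1,\dots,t$, whether $B_i$ is contained in its base;

(ii) what its window is and how its base meets $Z$ (a single question);

(iii) for $i=t,\dots,1$, how its base meets $B_i$.

\noindent
The initial sequences of answers that actually occur form a rooted tree. The label $T_\nu$ of a node is the union of $T$, the blocks reported to be full, and the intersections reported in (ii) and (iii). The label of the root is $T$. The label of a leaf is the base of the packages that reach it, and we attach them to this leaf. Let us estimate the sum $L$ from Proposition \ref{prtree}.

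Consider the nodes reached after $i$ questions of type (i), where $0\le i\le t$. At most $\binom if$ of them report $f$ full blocks, and such nodes have $|T_\nu|=|T|+bf$. All sets in the packages are regular. So by the first inequality in (\ref{eqreg}), the sum of $q^{-|T_\nu|}$ over these nodes is at most $q^{-|T|}(i+1)Ke^{-\kappa i/2}$. For $i<t$ each node has at most two children, and these levels together contribute to $L$ at most
$$2K_1q^{-|T|}\le2K_1v(T)/D=\zeta v(T)/q.$$
For $i=t$ each node has at most $J2^{|Z|}$ children, and this level contributes $o(1)$.

Now let $\Lambda_i$ be the set of nodes at which the remaining questions are those of type (iii) about $B_i,\dots,B_1$, where $1\le i\le t$. For $\nu\in\Lambda_i$ take a set $S$ from a package below $\nu$. Then $|S|=|T_\nu|+r+y_i$. Replace the part of $S$ in its window by any $r$-subset of this window, and permute the intersections of $S$ with the non-full blocks among $B_1,\dots,B_i$. We obtain $\binom\ell rM_i$ sets of size $|S|$. By the second inequality in (\ref{eqreg}), their weight is at least
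$$q^{-|T_\nu|}\binom\ell rq^{-r}K^{-1}e^{\kappa i/2}.$$
These sets belong to $\U$. They have the same window as $S$, and the answers that define $\nu$ can be read from any one of them. So different nodes of $\Lambda_i$ produce disjoint subfamilies of $\U$, and
$$\sum_{\nu\in\Lambda_i}q^{-|T_\nu|}\le C_1Ke^{-\kappa i/2}q^r\Big/\binom\ell r.$$
Each of these nodes has at most $2^b$ children. By (\ref{eqell}), all levels $\Lambda_i$ together contribute at most $\eta\le\zeta v(T)/q$.

Thus $L\le3\zeta v(T)/q$ for large $k$, and (\ref{eqVT}) gives $V_T-L\ge v(T)/g$. By Proposition \ref{prtree}, the packages assigned to $T$ cover any collection of faces with support $T$ and total volume at most $v(T)/g$. If $g=1$, we take all faces with support $T$ in the covering of Proposition \ref{prtop}. If $g=q$, we take one face from each of their orbits under the shifts; each orbit consists of $q$ faces. Different supports $T$ use different packages, so the theorem follows. $\square$

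\medskip

To pass from Theorem \ref{thcov} to exact values we need an elementary fact. ``Almost all'' will mean all outside a set of natural density zero.

\begin{proposition}\label{prequi}
Let $\alpha,\beta,c$ be real numbers with $\beta\ne0$. Let $E$ be a set of positive integers along which the distance from $\alpha j+\beta\ln j+c$ to the nearest integer tends to $0$. Then $E$ has density zero.
\end{proposition}
Proof. If $\alpha$ is irrational, then $\alpha j$ is nearly uniformly distributed modulo $1$ on every interval of integers of a large fixed length, while $\ln j$ varies by $o(1)$ on such an interval. This gives the statement. If $\alpha$ has denominator $d$, then for every $\delta>0$ all large $j\in E$ have $d(\beta\ln j+c)$ within $\delta$ of an integer. These $j$ lie in intervals $[x,(1+O(\delta))x]$ whose left ends form a geometric progression with a fixed ratio. So $E$ has upper density $O(\delta)$. $\square$

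\medskip

The two problems of Zaleski and Zeilberger \cite{ZZ} ask for the largest $k$ such that $Q_2^n$ is covered by faces with distinct supports of size at least $k$, or of size exactly $k$. The volume bounds are
$$k_1(n)=\max\Big\{k:\sum_{j\ge k}\binom nj2^{-j}\ge1\Big\},\qquad k_2(n)=\max\Big\{k:\binom nk2^{-k}\ge1\Big\}.$$

\begin{corollary}\label{corZZ}
For $i=1,2$ and all large $n$, the answer to the $i$th problem is $k_i(n)$ or $k_i(n)-1$. For almost all $n$ it is $k_i(n)$.
\end{corollary}
Proof. By (\ref{eqstir}), $k_i(n)=pn+O(\ln n)$. For $k=pn+O(\ln n)$, Stirling's formula gives
$$\ln\left(\binom nk2^{-k}\right)=(k-pn)\ln\varrho-\frac12\ln n+c+o(1),$$
where $\varrho=(1-p)/(2p)<1$ and $c$ is a constant. Also $\sum_{j\ge k}\binom nj2^{-j}\sim\binom nk2^{-k}/(1-\varrho)$. So in both problems the weight of the family of all permitted supports is bounded for $k=k_i(n)$, and it is multiplied by $1/\varrho+o(1)$ when $k$ decreases by $1$. Theorem \ref{thcov} gives the first statement. It also shows that the weight for $k=k_i(n)$ tends to $1$ along those $n$ for which the answer is not $k_i(n)$. For such $n$ the integer $k_i(n)$ equals $pn+\ln n/(2\ln\varrho)+c_i+o(1)$ with a constant $c_i$, and Proposition \ref{prequi} applies. $\square$

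\section{$q$-DP-colorings}

Let $G$ be a $k$-uniform hypergraph on $[n]$ without multiple edges. Suppose that for every edge $e$ some maps $e\to\Z_q$ are forbidden, any two of which differ at every vertex of $e$. In particular, there are at most $q$ of them. Following \cite{BK}, we call $G$ $q$-DP-colorable if for every such choice there is a coloring $[n]\to\Z_q$ whose restriction to no edge is forbidden.

A coloring is a point of $Q_q^n$, and a forbidden map is a face with support $e$. So $G$ is not $q$-DP-colorable exactly when some admissible choice of faces covers $Q_q^n$. The faces of one edge have total volume at most $q^{1-k}$, which gives the counting bound $|G|\ge q^{k-1}$. The $q$ shifts of a face are an admissible choice for its support. Therefore a cyclically covering hypergraph is not $q$-DP-colorable.

\begin{theorem}\label{thDP}
For all $q\ge2$ and $\eps>0$ there exists $k_0$ such that, for all $k\ge k_0$ and all $n\ge k$, every $k$-uniform hypergraph of order $n$ with at least
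$$\max\left\{(1+\eps)q^{k-1},\ \eps\binom nk\right\}$$
edges is not $q$-DP-colorable.
\end{theorem}
Proof. The deletion of a vertex of minimum degree does not decrease the edge density. We delete such vertices for as long as $\eps\binom{n-1}k\ge(1+\eps)q^{k-1}$, where $n$ is the current order. The remaining hypergraph $G$ still has at least $(1+\eps)q^{k-1}$ edges, and now $\binom{n-1}k<(1+1/\eps)q^{k-1}$. Since $\binom nk\ge q^{k-1}$, formula (\ref{eqstir}) gives $k/n\le p+o(1)$. Hence
$$\binom nk=\frac n{n-k}\binom{n-1}k\le Cq^k,$$
where $C$ depends only on $q$ and $\eps$. We have $w(G)\ge(1+\eps)/q$. By Theorem \ref{thcov}, $G$ is cyclically covering. $\square$

\medskip

Let $n_q(k)$ be the least $n$ with $\binom nk\ge q^{k-1}$. By (\ref{eqstir}), $n_q(k)=k/p+O(\ln k)$. For example, $n_2(k)/k$ tends to $1.2938\ldots$

\begin{corollary}\label{cormin}
Let $q\ge2$ be fixed and $k\to\infty$.

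(a) The minimum number of edges in a non-$q$-DP-colorable $k$-uniform hypergraph is $(1+o(1))q^{k-1}$.

(b) The minimum number of vertices in such a hypergraph is $n_q(k)$ or $n_q(k)+1$ for all large $k$, and it is $n_q(k)$ for almost all $k$.
\end{corollary}
Proof. The lower bounds follow from the counting bound. For $n=k/p+O(\ln k)$, Stirling's formula gives
$$\ln\left(\binom nkq^{-k}\right)=\left(n-\frac kp\right)\ln\frac1{1-p}-\frac12\ln k+c+o(1)$$
with a constant $c$. So for $n=n_q(k)+1$ the ratio $\binom nk/q^{k-1}$ is bounded and is at least $1/(1-p)-o(1)$. Let $\eps>0$ be small. By Theorem \ref{thDP}, any $\lceil(1+\eps)q^{k-1}\rceil$ edges on these $n$ vertices form a non-$q$-DP-colorable hypergraph if $k$ is large. This proves (a) and the first part of (b).

Now let $n=n_q(k)$, and consider those $k$ for which the complete $k$-uniform hypergraph of order $n$ is $q$-DP-colorable. By Theorem \ref{thDP}, $\binom nk/q^{k-1}\to1$ along these $k$. Then the integer $n$ equals $k/p+\beta\ln k+c'+o(1)$ with constants $\beta\ne0$ and $c'$. It remains to use Proposition \ref{prequi}. $\square$

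\medskip

The error term in (a) cannot be dropped when $q\ge3$. The proof adapts the parity argument given for two colors in \cite{BK} and \cite{P}.

\begin{proposition}\label{prexact}
If $q\ge3$ and $k\ge2$, then every $k$-uniform hypergraph with $q^{k-1}$ edges is $q$-DP-colorable.
\end{proposition}
Proof. Otherwise every edge has exactly $q$ forbidden faces, and all these faces partition $Q_q^n$. Take an edge $e$, a vertex $u\in e$, and three faces $a,a',a''$ of this edge. Consider a box of $2^k$ points in which $x_u\in\{a_u,a''_u\}$, $x_v\in\{a_v,a'_v\}$ for $v\in e\setminus\{u\}$, and the coordinates outside $e$ are fixed. The face $a$ meets the box in one point. Any other face of $e$ differs from $a$ at all vertices of $e$. To meet the box it would have to coincide with both $a'$ and $a''$, which is impossible. A face of another edge has a free coordinate in $e$, so it meets the box in an even number of points. Thus $2^k$ is odd, a contradiction. $\square$

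\medskip

Together with the results of \cite{BK} and \cite{P}, this shows that for $k\ge2$ the counting bound is attained exactly if and only if $q=2$ and $k$ is odd.

Some density assumption in Theorem \ref{thDP} is necessary, since a disjoint union of $q$-DP-colorable hypergraphs is $q$-DP-colorable. The theorem has no analogue for proper colorings: as $pq>1$, the complete hypergraph of order $n_q(k)+1$ has at most $q(k-1)$ vertices for large $k$, and so it is properly $q$-colorable. Our method is asymptotic. It does not decide between the two possible values at the exceptional arguments in Corollaries \ref{corZZ} and \ref{cormin}, and it does not give the least dimension of the exact antipodal splittings considered in \cite{P}.

\end{document}
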